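\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\Bn}{\mathcal B_n}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\title{Convex sets saturate the hot spots bound in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hot spots ratio of a domain is the maximum of its first non-trivial Neumann eigenfunction divided by the maximum on the boundary. We prove that the supremum of this ratio over convex bodies in $\R^d$ is $\sqrt e+O(d^{-c})$, for an absolute constant $c>0$. The limit $\sqrt e$ was conjectured by de Dios Pont, Hsu and Taylor, and is the same as for arbitrary Lipschitz domains. The examples come from a log-concave perturbation of a high-dimensional Gaussian.
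\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be a bounded connected Lipschitz domain, and let $\phi_\Omega$ be an eigenfunction for its smallest positive Neumann eigenvalue $\lambda_\Omega$. Rauch's \emph{hot spots} conjecture of 1974 predicts that the extrema of $\phi_\Omega$ lie on $\partial\Omega$.

In the plane, the conjecture fails for some domains with holes~\cite{BW}. It was proved for many special classes~\cite{BB,JN,AB04,JM}, and recent preprints prove it for simply connected domains~\cite{OAI,Ban}. In $\R^3$ it fails for a starlike domain~\cite{AB26}. The version for convex sets, which goes back to Kawohl~\cite{Kaw}, was disproved in all large dimensions by de Dios Pont~\cite{dDP}. His construction is perturbative, and the maximum exceeds the boundary maximum by a small, unspecified factor.

To measure the failure, Steinerberger~\cite{Ste} introduced the supremum $S_d$ of the ratio
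\begin{equation}\label{eq:ratio}
\frac{\max_{\Omega}\phi_\Omega}{\max_{\partial\Omega}\phi_\Omega}
\end{equation}
over domains in $\R^d$, and bounded it independently of $d$. Mariano, Panzo and Wang~\cite{MPW} showed that $\limsup S_d\le\sqrt e$. De Dios Pont, Hsu and Taylor~\cite{DHT} then found $S_d$ exactly, and showed that $S_d\to\sqrt e$. Their almost extremal domains are balls cut by a fine sieve, and are far from convex. They conjectured that convex sets reach the same limit~\cite[Conjecture 10]{DHT}. We prove this, with a polynomial rate.

\begin{definition}
A \emph{convex body} is a compact convex set with nonempty interior. It has a \emph{spectral gap} if $\lambda_\Omega$ is simple. We write $C_d$ for the supremum of~\eqref{eq:ratio} over all convex bodies $\Omega\subset\R^d$ and all choices of $\phi_\Omega$.
\end{definition}

\begin{theorem}[The sharp ratio for convex sets]\label{thm:main}
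There is an absolute constant $c>0$ with the following property. For every large $d$ there is a smooth convex body $\Omega_d\subset\R^d$, invariant under all coordinate reflections and with a spectral gap, such that
\[
\frac{\max_{\Omega_d}\phi_{\Omega_d}}{\max_{\partial\Omega_d}\phi_{\Omega_d}}
=\frac{\min_{\Omega_d}\phi_{\Omega_d}}{\min_{\partial\Omega_d}\phi_{\Omega_d}}
\ge \sqrt e-d^{-c}.
\]
Consequently $C_d=\sqrt e+O(d^{-c})$.
\end{theorem}

The same bodies are asymptotically extremal at every level below the maximum.

\begin{theorem}[The sharp size of the hot region]\label{thm:volume}
For every $\alpha\in[1,\sqrt e)$,
\[
\lim_{d\to\infty}\left(\frac{|\{\phi_{\Omega_d}>\alpha\max_{\partial\Omega_d}\phi_{\Omega_d}\}|}{|\Omega_d|}\right)^{1/d}=\sqrt{1-2\log\alpha}.
\]
No sequence of Lipschitz domains gives a larger upper limit.
\end{theorem}

In both theorems the upper bounds are those of~\cite{DHT}, and our contribution is the lower bounds. We also find that for log-concave measures the ratio~\eqref{eq:ratio} is unbounded (Remark~\ref{rem:unbounded}).

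We do not determine the least $d$ with $C_d>1$. Before a final smoothing, our bodies are given by a formula and all estimates are effective. However, the exponent $c$ is very small, and the proof says nothing about convex sets in $\R^3$ or in any other moderate dimension.

\subsection{Main ideas of the proof}

\textbf{Step 0: Passing to a log-concave measure.} We follow the framework of~\cite{dDP}. A log-concave measure $e^{-V}dz$ on a convex body $D$ is simulated by a \emph{barrel}, a convex body whose fibers over $D$ are balls of large dimension. Let $\phi$ be the first eigenfunction of the measure, with eigenvalue $\lambda<1$. Moving from the rim of the fibers to their centers, the eigenfunction of the barrel traces out $e^{\lambda t}H_t\phi$ for $0\le t\le\frac12$, where $H_t$ is the Neumann heat flow of $D$. We prove a quantitative form of this in Theorem~\ref{thm:barrel}.

It was suggested in~\cite{DHT} that enough freedom in the choice of $\phi$ would give $\sqrt e$. What is needed is $\lambda\approx1$, and a function $\phi$ that is small near $\partial D$ but whose maximum is almost unchanged by $H_{1/2}$.

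\noindent\textbf{Step 1: A plateau on a typical set.} (Section~\ref{sec:potential}) Take $z=(x,y)\in\R\times\R^k$ with $k$ large. We start from a Gaussian whose first eigenfunction is $x$. A steep wall is placed at $|x|=\ell$ when the coordinates of $y$ look like a Gaussian sample, and at $|x|=\eps\ell$ when they do not. The test applied to $y$ is an average over $k$ coordinates, so its Hessian has size $1/k$. For this reason the wall preserves convexity, although the set of $y$ that pass the test is not convex. Brownian motion started at $y=0$ passes the test at time $\frac12$, so the heat flow sees the high value $\phi\approx\ell$.

\noindent\textbf{Step 2: Erasing the plateau.} (Section~\ref{sec:wings}) As in~\cite{dDP}, we hide the maximum behind long \emph{wings}, in which a strong drift pushes $x$ towards the origin. In our wings each coordinate of $y$ also feels a tiny high-frequency ripple. A diffusion started near $\partial D$ crosses the wing in time $O(\eps)$. This is enough for the ripple to make $y$ fail the test, so the diffusion is carried all the way to $|x|=\eps\ell$. Thus $\phi=O(\eps\ell)$ near $\partial D$. We prove this with one explicit barrier.

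\subsection*{Notation}
The closed unit ball of $\R^n$ is $\B^n$. The letter $C$ and the symbol $O(\cdot)$ denote absolute constants. Brownian motion has generator $\Delta$. Standard facts are collected in Appendix~\ref{app}.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:volume}}

This section states the two main ingredients, Theorem~\ref{thm:barrel} and Proposition~\ref{prop:pair}, and deduces the results of the introduction. The ingredients are proved in Sections~\ref{sec:barrel}--\ref{sec:wings}.

\subsection{Log-concave measures and barrels}

\begin{definition}
A \emph{convex pair} $(D,V)$ in $\R^N$ consists of a convex body $D$ and a convex Lipschitz function $V:D\to\R$. Let $\mu$ be the probability measure on $D$ proportional to $e^{-V}dz$. The form $\int|\nabla f|^2d\mu$ on $H^1(D)$ defines the operator $L=\Delta-\nabla V\cdot\nabla$ with Neumann conditions, and the semigroup $P_t=e^{tL}$. We write $H_t$ for the semigroup of $(D,0)$. The positive eigenvalues of $-L$ are $\lambda=\lambda_1\le\lambda_2\le\cdots$, and $\phi$ denotes an eigenfunction for $\lambda$.
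\end{definition}

Throughout, $x$ is the first coordinate of $z$.

\begin{definition}
Let $\Lambda\ge2$. A convex pair is \emph{$\Lambda$-tame} if it is invariant under $x\mapsto-x$, satisfies $V\le0$, and
\begin{enumerate}
\item[(T1)] $N$, $\diam D$, $\Lip V$ and $\|V\|_\infty$ are at most $\Lambda$;
\item[(T2)] $\lambda+\Lambda^{-1}\le\min(\lambda_2,1)$, and $\phi$ is odd in $x$;
\item[(T3)] $V-\frac a2|z|^2$ is convex for some $a\ge\max(0,\lambda-\Lambda^{-4})$.
\end{enumerate}
Its \emph{barrel} is the convex body
\[
\Bn=\{(z,w)\in D\times\R^n:\ |w|^2+2V(z)\le n\}.
\]
We set $t(w)=\frac12(1-|w|^2/n)_+$.
\end{definition}

The next result is a version of the barrel convergence theorem of~\cite{dDP}. It has a stronger convexity hypothesis, gives a rate, and allows the eigenvalue to be close to that of the fibers.

\begin{theorem}[Eigenfunctions of barrels]\label{thm:barrel}
There is an absolute constant $C_1$ such that, if $(D,V)$ is $\Lambda$-tame and $n\ge\Lambda^{C_1}$, then $\Bn$ has a spectral gap. Its first eigenfunction $\phi_n$ is odd in $x$, and can be normalized so that
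\[
\big|\phi_n(z,w)-e^{\lambda t(w)}H_{t(w)}\phi(z)\big|\le n^{-1/5}\|\phi\|_\infty\qquad\text{for all }(z,w)\in\Bn.
\]
\end{theorem}

\subsection{A pair with a hidden plateau}

\begin{proposition}\label{prop:pair}
There is an absolute constant $C_0\ge1$ with the following property. Let $\eps>0$ be small and $k=\lceil\eps^{-C_0}\rceil$. Then there is a $k^2$-tame pair $(D,V)$ in $\R^{k+1}$, invariant under all coordinate reflections, such that $\lambda\ge1-2\eps$ and, with a suitable normalization,
\begin{enumerate}
\item[(i)] $\|\phi\|_\infty\le1+3\eps$;
\item[(ii)] on $\partial D$ one has $|\phi|\le3\eps$, and $|H_t\phi|\le\frac12$ for $0\le t\le\frac12$;
\item[(iii)] $\max_DH_{1/2}\phi\ge1-4\eps$.
\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:unbounded}
By (ii) and (iii), $\max_D\phi\ge\frac{1-4\eps}{3\eps}\max_{\partial D}|\phi|$. So Steinerberger's bound has no analog for log-concave measures.
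\end{remark}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:volume}]
\textbf{Upper bounds.} Let $\eta_d$ be the radial solution of $-\Delta\eta_d=\lambda_{\B^d}\eta_d$ in $\B^d$ that equals $1$ on the boundary. By~\cite[Theorems 4 and 8]{DHT}, we have $C_d\le S_d=\eta_d(0)$, and every bounded connected Lipschitz domain satisfies
\[
|\{\phi_\Omega>\eta_d(r)\max_{\partial\Omega}\phi_\Omega\}|\le r^d|\Omega|\qquad(0\le r\le1).
\]
Lemma~\ref{lem:ball} gives $\eta_d(r)=e^{(1-r^2)/2}+O(1/d)$. The upper bounds in both theorems follow.

\textbf{Lower bounds.} Put $\eps=d^{-c_0}$, take the pair of Proposition~\ref{prop:pair}, and let $\Lambda=k^2$ and $n=d-k-1$. We fix $c_0>0$ so small that, for large $d$,
\[
n\ge\Lambda^{C_1},\qquad n^{-1/5}\le\eps,\qquad\Lambda\le d^{1/4}.
\]
Since $1-2\eps\le\lambda<1$, Theorem~\ref{thm:barrel} gives
\[
\phi_n(z,w)=e^{t(w)}H_{t(w)}\phi(z)+O(\eps).
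\]
The function $t\mapsto\max_DH_t\phi$ is nonincreasing. By (i) and (iii) it equals $1+O(\eps)$ on $[0,\frac12]$.

At a point of $\partial\Bn$, either $z\in\partial D$ or $t(w)=0$. Moreover, every $z\in D$ lies below a boundary point with $t(w)=0$. Using (ii) and $\sqrt e/2<1$, we get
\begin{equation}\label{eq:maxima}
\max_{\partial\Bn}\phi_n=1+O(\eps),\qquad \max_{\Bn}\phi_n\ge\max_z\phi_n(z,0)=\sqrt e+O(\eps).
\end{equation}

Next we estimate volumes. By Lemma~\ref{lem:semigroup}(a), $\Lip H_t\phi\le\Lip\phi=e^\lambda\Lip P_1\phi\le3$. So $H_t\phi\ge1-7\eps$ within distance $\eps$ of its maximum point. By convexity, this part of $D$ has volume at least $(\eps/\Lambda)^{k+1}|D|$. We integrate over $|w|\le r\sqrt n$ and use $|\Bn|\le e^\Lambda|D|\,|\sqrt n\,\B^n|$. For $0<r\le1$ and large $d$, this gives
\begin{equation}\label{eq:vol}
|\{\phi_n\ge e^{(1-r^2)/2}-C\eps\}|\ge e^{-\Lambda}(\eps/\Lambda)^{k+1}r^n|\Bn|\ge e^{-\sqrt d}r^d|\Bn|.
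\end{equation}

Finally, Lemma~\ref{lem:smooth} provides a smooth convex body $\Omega_d\subset\Bn$ with the same reflection symmetries and a spectral gap. We can arrange that $|\Bn\setminus\Omega_d|\le d^{-d}|\Bn|$, that $|\phi_{\Omega_d}-\phi_n|\le\eps$ on $\Omega_d$, and that both maxima in~\eqref{eq:maxima} change by at most $\eps$. By simplicity $\phi_{\Omega_d}$ is even or odd in $x$. It is close to $\phi_n$, so it is odd, and the two ratios in Theorem~\ref{thm:main} agree.

Now~\eqref{eq:maxima} proves Theorem~\ref{thm:main} with $c=c_0/2$. Applying~\eqref{eq:vol} with any fixed $r<\sqrt{1-2\log\alpha}$ proves Theorem~\ref{thm:volume}.
\end{proof}

\section{Proof of Theorem~\ref{thm:barrel}}\label{sec:barrel}

In this section $A\lesssim B$ means $A\le\Lambda^CB$, and $n$ exceeds a sufficiently large absolute power of $\Lambda$. Write $\lambda'=\lambda_{\Bn}$. The fiber of $\Bn$ over $z$ is a ball of radius $\sqrt n\,R(z)$, where $R=(1-2V/n)^{1/2}$. By (T1),
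\begin{equation}\label{eq:R}
1\le R\le1+\Lambda/n,\qquad|\nabla R|\le\Lambda/n,\qquad R^n=e^{-V}\big(1+O(\Lambda^2/n)\big).
\end{equation}

\subsection{The spectrum}

\begin{lemma}
We have $|\lambda'-\lambda|\lesssim n^{-1/2}$ and $\lambda'<1$. The eigenvalue $\lambda'$ is simple, and its eigenfunction $\phi_n$ is odd in $x$ and radial in $w$.
\end{lemma}

\begin{proof}
The map $(z,v)\mapsto(z,R(z)v)$ sends $D\times\sqrt n\,\B^n$ onto $\Bn$. Its differential is $I+O(\Lambda n^{-1/2})$ and its Jacobian is $R^n$. By~\eqref{eq:R} and the min--max principle, each eigenvalue of $\Bn$ is within a factor $1+O(\Lambda^2n^{-1/2})$ of the corresponding eigenvalue of the product of $(D,V)$ with $\sqrt n\,\B^n$.

The first eigenvalue of that ball is at least $1-1/n$, by Lemma~\ref{lem:ball}. So by (T2), the first positive eigenvalue of the product is $\lambda$, and the next is at least $\lambda+\Lambda^{-1}-n^{-1}$. This proves the claims about $\lambda'$.

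The functions that are odd in $x$ and radial in $w$ form an invariant subspace orthogonal to the constants. It contains $(z,w)\mapsto\phi(z)$, whose Rayleigh quotient $\lambda+O(\Lambda^2/n)$ is below the second positive eigenvalue of $\Bn$. Hence it contains $\phi_n$.
\end{proof}

Let $M=\|\phi_n\|_\infty$. Lemma~\ref{lem:semigroup}, applied to $(\Bn,0)$, gives $M<\infty$ and $\Lip\phi_n\le2M$. Let $\Phi(z)$ be the value of $\phi_n(z,w)$ on the sphere $|w|=\sqrt n$.

\subsection{The interior of the barrel}

\begin{lemma}\label{lem:inside}
On $\Bn$ we have $|\phi_n(z,w)-e^{\lambda t(w)}H_{t(w)}\Phi(z)|\lesssim n^{-1/4}M$. In particular, $M\le2\|\Phi\|_\infty$.
\end{lemma}

\begin{proof}
If $|w|\ge\sqrt n$, then $|w|-\sqrt n\le\Lambda n^{-1/2}$, and the Lipschitz bound suffices.

Let $|w|<\sqrt n$ and $t=t(w)$. Let $\tau$ be the exit time from $\sqrt n\,\B^n$ of a Brownian motion $B_s$ started at $w$. Up to time $\tau$, the martingale $|B_s|^2-|w|^2-2ns$ has quadratic variation at most $8ns$. Its value at $\tau$ is $2n(t-\tau)$. Also, $u=e^{-2|\cdot|^2/n}$ satisfies $\Delta u\le-2u$ in the ball when $n\ge8$. Optional stopping gives
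\[
\E\tau=t\le\tfrac12,\qquad\E(\tau-t)^2\le1/n,\qquad\E e^{2\tau}\le e^2.
\]

Expand $\phi_n(\cdot,w)$ in Neumann eigenfunctions of $D$. The coefficient $c(w)$ of an eigenfunction with eigenvalue $\nu$ solves $\Delta c+(\lambda'-\nu)c=0$ in the ball, and is constant on its boundary. So $c(w)$ is this constant times $\E e^{(\lambda'-\nu)\tau}$. Therefore
\[
\phi_n(z,w)=\E\big[e^{\lambda'\tau}H_\tau\Phi(z)\big].
\]
By Lemma~\ref{lem:semigroup}(c), $\|H_\tau\Phi-H_t\Phi\|_\infty\le2M\sqrt{2N|\tau-t|}$. We also have $|e^{\lambda'\tau}-e^{\lambda t}|\le e^{\tau+1}(|\tau-t|+|\lambda'-\lambda|)$. Taking expectations and using Cauchy--Schwarz proves the estimate. The last claim follows since $\sqrt e<2$.
\end{proof}

\subsection{The rim of the barrel}

It remains to show that $\Phi$ is close to a multiple of $\phi$. Let $\bar\phi(z)$ be the average of $\phi_n(z,R(z)v)$ over $v\in\sqrt n\,\B^n$. The average of $\sqrt n-|v|$ is $\sqrt n/(n+1)$, so
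\begin{equation}\label{eq:bar}
\|\bar\phi-\Phi\|_\infty\lesssim n^{-1/2}M,\qquad\Lip\bar\phi\le3M.
\end{equation}

\begin{lemma}\label{lem:approx}
We have $\|\bar\phi-e^\lambda P_1\bar\phi\|_\infty\lesssim n^{-1/4}M$.
\end{lemma}

\begin{proof}
By the chain rule and~\eqref{eq:R}, $\nabla\bar\phi$ differs from the fiber average of $\nabla_z\phi_n$ by at most $2\Lambda n^{-1/2}M$. Test the equation for $\phi_n$ against a function $g\in H^1(D)$ of $z$ alone. Using~\eqref{eq:R} again, we obtain
\begin{equation}\label{eq:weak}
\left|\int(\nabla\bar\phi\cdot\nabla g-\lambda\bar\phi g)\,d\mu\right|\lesssim n^{-1/2}M\int(|g|+|\nabla g|)\,d\mu.
\end{equation}

Let $g_0$ be a probability density for $\mu$, bounded above and away from zero. Put $g_s=P_sg_0$ and $s_0=n^{-1/2}$. By Lemma~\ref{lem:semigroup}(b), $g_{s_0}\le e^{\Lambda^2/s_0}$. Cauchy--Schwarz and the entropy dissipation identity give
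\[
\left(\int_{s_0}^1\!\int|\nabla g_s|\,d\mu\,ds\right)^2\le\int_{s_0}^1\!\int\frac{|\nabla g_s|^2}{g_s}\,d\mu\,ds\le\int g_{s_0}\log g_{s_0}\,d\mu\le\frac{\Lambda^2}{s_0}.
\]
The derivative of $e^{\lambda s}\int\bar\phi g_s\,d\mu$ is $-e^{\lambda s}$ times the integral on the left of~\eqref{eq:weak}, with $g=g_s$. Integrating over $[s_0,1]$ and taking the supremum over $g_0$, we find
\[
\|e^\lambda P_1\bar\phi-e^{\lambda s_0}P_{s_0}\bar\phi\|_\infty\lesssim n^{-1/2}s_0^{-1/2}M=n^{-1/4}M.
\]
Finally, $\|e^{\lambda s_0}P_{s_0}\bar\phi-\bar\phi\|_\infty\lesssim s_0^{1/2}M$ by~\eqref{eq:bar} and Lemma~\ref{lem:semigroup}(c).
\end{proof}

\begin{lemma}\label{lem:stable}
Let $u$ be bounded and odd in $x$, and let $\Pi u$ be its projection onto $\phi$ in $L^2(\mu)$. Then $\|u-\Pi u\|_\infty\lesssim\|u-e^\lambda P_1u\|_\infty$.
\end{lemma}

\begin{proof}
The function $\rho=u-e^\lambda P_1u$ is odd and orthogonal to $1$ and $\phi$. By the spectral theorem,
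\[
u-\Pi u=\sum_{j\ge0}e^{\lambda j}P_j\rho.
\]
For $j\ge1$, the function $P_j\rho$ vanishes on $\{x=0\}$. Its Lipschitz constant is at most $e^{-a(j-1)}\|\rho\|_\infty$, by Lemma~\ref{lem:semigroup}(a). So by (T3), each term with $j\le\Lambda^4$ is bounded by $e^2\Lambda\|\rho\|_\infty$. For $j>\Lambda^4$ we use Lemma~\ref{lem:semigroup}(b) and (T2):
\[
\|e^{\lambda j}P_j\rho\|_\infty\le e^{\Lambda^2/4+\lambda j-\lambda_2(j-1)}\|\rho\|_{L^2(\mu)}\le e^{\Lambda^2/4+1-(j-1)/\Lambda}\|\rho\|_\infty.
\]
These terms sum to $O(\Lambda)\|\rho\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrel}]
By~\eqref{eq:bar} and Lemmas~\ref{lem:approx} and~\ref{lem:stable}, there is $\beta\in\R$ with $\|\Phi-\beta\phi\|_\infty\lesssim n^{-1/4}M$. Since $M\le2\|\Phi\|_\infty$, it follows that $M\le3|\beta|\,\|\phi\|_\infty$. Thus $\beta\ne0$, and we normalize $\phi_n$ so that $\beta=1$. Lemma~\ref{lem:inside} now bounds the error in the theorem by $\Lambda^Cn^{-1/4}\|\phi\|_\infty$. This is at most $n^{-1/5}\|\phi\|_\infty$ when $C_1$ is large.
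\end{proof}

\section{A perturbation of the Gaussian}\label{sec:potential}

We now construct the pair of Proposition~\ref{prop:pair}. The parameters are
\[
a=1-2\eps,\quad\omega=\eps^{-2},\quad b=\eps^6,\quad\sigma_*=\eps/13,\quad k=\lceil\eps^{-C_0}\rceil,\quad\ell=k^{1/8},\quad K=k^{3/4}.
\]
We write $\tO(A)$ for a quantity bounded in absolute value by $\eps^{-C}A$, where $C$ does not depend on $C_0$. Finitely many such bounds occur. We choose $C_0$ so large that every term $\tO(k^{-1/8})$ below is at most $\eps^2$, and then take $\eps$ small.

Fix a smooth function $\chi$ with $0\le\chi'\le2$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\subsection{The ripple and the test}

Consider the even periodic functions
\[
G(\theta)=\cos\theta+b\cos2\theta+3b,\qquad g(\theta)=\tfrac32\log(1+4b\cos\theta).
\]
They satisfy $|G|\le2$ and $|g|,|g'|,|g''|\le7b$. Since $G'=-(1+4b\cos\theta)\sin\theta$, we have
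\begin{equation}\label{eq:G}
G''+G=6b\sin^2\theta=g'G'.
\end{equation}
So $G$ decays under the diffusion on the circle with potential $g$, although its Lebesgue average is positive.

For $0\le\sigma\le\sigma_*$ and $v\in\R$, put $\theta=\omega e^{-\sigma}v$ and $E(\sigma)=\exp(-\frac12\omega^2(1-e^{-2\sigma}))$. Define
\[
W(\sigma,v)=\chi(\sigma/b)\,g(\theta),\qquad
Q(\sigma,v)=b^{-1}E(\sigma)G(\theta)+6\omega^2\int_0^\sigma\big(1-\chi(s/b)\big)\,ds.
\]
Here $W$ is the ripple, $Q$ is the test, and $\sigma$ will be the time needed to cross the wing.

\begin{lemma}\label{lem:Q}
The following hold.
\begin{enumerate}
\item[(a)] $Q_{vv}-(v+W_v)Q_v\le Q_\sigma$.
\item[(b)] The standard Gaussian average of $Q(0,\cdot)$ is at least $3$, while $Q\le1$ for $\sigma\ge\sigma_*/2$.
\item[(c)] $W=0$ for $\sigma\le b$, and $|W|,|W_v|,|W_{vv}|\le7\eps^2$. For $i+j\le2$, both $\partial_\sigma^i\partial_v^jW$ and $\partial_\sigma^i\partial_v^jQ$ are $\tO((1+|v|)^i)$.
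\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega_\sigma=\omega e^{-\sigma}$ and $\chi=\chi(\sigma/b)$. Then $E'=-\omega_\sigma^2E$, and
\begin{align*}
Q_\sigma&=b^{-1}E\,(-\omega_\sigma^2G-\theta G')+6\omega^2(1-\chi),\\
Q_{vv}-(v+W_v)Q_v&=b^{-1}E\,(\omega_\sigma^2G''-\theta G'-\chi\omega_\sigma^2g'G').
\end{align*}
By~\eqref{eq:G}, the first line minus the second equals $6(1-\chi)(\omega^2-E\omega_\sigma^2\sin^2\theta)\ge0$. This proves (a).

The average in (b) is $3+b^{-1}e^{-\omega^2/2}+e^{-2\omega^2}$. For $\sigma\ge\sigma_*/2$ we have
\[
Q\le2b^{-1}e^{-\omega^2\sigma_*/4}+12\omega^2b=2\eps^{-6}e^{-\eps^{-3}/52}+12\eps^2\le1.
\]
Part (c) follows by differentiating, since $b\omega^2=\eps^2$.
\end{proof}

\subsection{The potential}

For $(x,y)\in\R\times\R^k$, let $\sigma=\sigma(x)=\log(1+|x|/K)$, and set
\[
D=\{(x,y):\ \sigma(x)\le\sigma_*,\ |y|\le4\sqrt k\}.
\]
This is the product of an interval and a ball, and $\diam D\le K$. On $D$ define
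\begin{gather*}
\xi(x,y)=\frac1k\sum_{i=1}^kQ(\sigma(x),y_i),\qquad m(y)=\frac{|y|^2}k,\\
F=\chi(\xi)\,\chi(4-m),\qquad f(y)=\eps+(1-\eps)F(0,y).
\end{gather*}
With $\Psi(u)=Ku_++\eps u_+^2$, the potential is
\begin{equation}\label{eq:V}
V(x,y)=\frac a2x^2+\frac12|y|^2+\Psi\big(|x|-\ell f(y)\big)+\sum_{i=1}^kW(\sigma(x),y_i).
\end{equation}
It is even in each coordinate. At the end we subtract a constant to make $\max V=0$, which changes neither $\mu$ nor $L$.

The \emph{core} is the set $\{|x|\le\ell f(y)\}$. On it and near it we have $\sigma\le b$, so $W$ vanishes. In particular, only the first two terms of~\eqref{eq:V} are present on the core. The rest of $D$ consists of two \emph{wings}.

For $x\ge0$ we have $\sigma'=1/(K+x)$ and $|\sigma''|\le K^{-2}$. On $D$ we have $\sum_i(1+|y_i|)^2\le34k$. So Lemma~\ref{lem:Q}(c) gives, on $D\cap\{x\ge0\}$,
\begin{equation}\label{eq:sizes}
\begin{gathered}
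\partial_x\xi,\ \partial_xF=\tO(K^{-1}),\qquad\partial_x^2\xi=\tO(K^{-2}),\\
|\nabla_y\xi|,\ |\nabla m|,\ |\nabla f|=\tO(k^{-1/2}),\qquad\|\nabla^2f\|_{\rm op}=\tO(k^{-1}).
\end{gathered}
\end{equation}
Note that $\Psi'\le2K$ on the relevant range, and that $a+2\eps=1$. In the right wing we therefore have
\begin{equation}\label{eq:drift}
\partial_xV=K+x+\tO(k^{1/4}),\qquad\partial_{y_i}V=y_i+W_v(\sigma,y_i)+e_i,
\end{equation}
where the vector $e=-\ell\Psi'\nabla f$ has length $\tO(k^{3/8})$. In particular, $\Lip V\le k$.

\begin{lemma}\label{lem:convex}
The function $V-\frac a2x^2-\frac{a+\eps}2|y|^2$ is convex on $D$.
\end{lemma}

\begin{proof}
On the core the function equals $\frac\eps2|y|^2$. In the right wing, its Hessian in the direction $(p,q)\in\R\times\R^k$ is
\begin{multline*}
\eps|q|^2+2\eps(p-\ell\nabla f\cdot q)^2-\ell\Psi'\,\nabla^2f(q,q)\\
+\sum_iW_{vv}q_i^2+2\sigma'p\sum_iW_{\sigma v}q_i+p^2\sum_i\big(\sigma'^2W_{\sigma\sigma}+\sigma''W_\sigma\big).
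\end{multline*}
Each of $\ell/\sqrt k$, $\ell K/k$, $\sqrt k/K$ and $k/K^2$ is at most $k^{-1/8}$. By~\eqref{eq:sizes} and Lemma~\ref{lem:Q}(c), the Hessian is therefore at least
\[
(\eps-7\eps^2)|q|^2+2\eps p^2-\tO(k^{-1/8})(p^2+|q|^2)\ge0.
\]
The left wing is symmetric. On the interfaces with the core, the kink of $\Psi$ contributes a positive semidefinite measure to the distributional Hessian.
\end{proof}

\subsection{The first eigenfunction}

Let $\gamma$ be the Gaussian probability measure on $\R^{k+1}$ proportional to $e^{-ax^2/2-|y|^2/2}$, and let
\[
T=\{y:\ \xi(0,y)\ge2,\ m(y)\le2\}.
\]
On $T$ we have $f=1$. By Lemma~\ref{lem:Q}(b), Hoeffding's inequality and the Chernoff bound for $|y|^2$, a standard Gaussian vector $y$ satisfies
\begin{equation}\label{eq:T}
\mathbb P(y\notin T)\le e^{-kb^2/8}+(2/e)^{k/2}\le e^{-\sqrt k}.
\end{equation}

The last two terms of~\eqref{eq:V} have a nonnegative sum. Indeed, where some $W(\sigma,y_i)\neq0$ we have $|x|\ge bK$, so that $\Psi\ge K(bK-\ell)\ge k$. The sum vanishes on $[-\ell,\ell]\times T$. Hence
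\begin{equation}\label{eq:dominate}
\mu\ge\gamma\quad\text{on }[-\ell,\ell]\times T.
\end{equation}
Put $\delta=\ell e^{-a\ell^2/2}$. As $\eps\to0$, this tends to zero faster than any power of $1/k$.

\begin{lemma}\label{lem:spec}
We have $a\le\lambda\le a+C\delta$ and $\lambda_2\ge a+\eps$. The projection $\varphi$ of the function $x$ onto the first eigenspace satisfies
\[
\|x-\varphi\|_{L^2(\mu)}^2\le C\delta/\eps,\qquad|\varphi(x,y)|\le|x|+1\quad\text{on }D.
\]
After subtracting $\max V$ from $V$, the pair $(D,V)$ is $k^2$-tame.
\end{lemma}

\begin{proof}
The lower bounds on $\lambda$ and $\lambda_2$ follow from Lemmas~\ref{lem:convex} and~\ref{lem:caff}. The function $x$ has mean zero and energy $1$. By~\eqref{eq:T} and~\eqref{eq:dominate}, $\|x\|_{L^2(\mu)}^2\ge a^{-1}-C\delta$. Thus $\lambda\le a+C\delta$, and $\lambda$ is simple. Expanding $x$ in eigenfunctions gives
\[
1\ge a\|x\|_{L^2(\mu)}^2+\eps\|x-\varphi\|_{L^2(\mu)}^2,
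\]
which is the $L^2$ estimate. In particular $\varphi\ne0$, and $\varphi$ is odd in $x$ by symmetry. Conditions (T1)--(T3) with $\Lambda=k^2$ now follow.

For the pointwise estimate, take $t=k^2$ and write
\[
\varphi=e^{\lambda t}P_tx-e^{\lambda t}P_t(x-\varphi).
\]
The function $P_tx$ is odd in $x$, and it is $e^{-at}$-Lipschitz by Lemma~\ref{lem:semigroup}(a). So the first term is bounded by $e^{C\delta k^2}|x|\le|x|+\frac12$. By Lemma~\ref{lem:semigroup}(b) and $\lambda_2-\lambda\ge\eps/2$, the second is bounded by
\[
\exp\big(K^2/4+1-\eps(k^2-1)/2\big)\,\|x-\varphi\|_{L^2(\mu)}\le\tfrac12.\qedhere
\]
\end{proof}

\section{Wings}\label{sec:wings}

By Lemma~\ref{lem:Q}(b), $F$ vanishes where $\sigma\ge\sigma_*/2$. It also vanishes where $|y|^2\ge3k$. Since $K\sigma_*/2\ge2\sqrt k$, this shows that
\begin{equation}\label{eq:support}
F=0\quad\text{within distance }2\sqrt k\text{ of }\partial D.
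\end{equation}
The main estimate is that $\varphi$ is small wherever $F$ vanishes.

\begin{proposition}\label{prop:barrier}
On $D$ we have $|\varphi|\le\ell(F+3\eps)$.
\end{proposition}

\begin{proof}
By symmetry we work in $D_+=D\cap\{x\ge0\}$. The barrier is
\[
u=\ell\,(F+2\eps+13\sigma).
\]
Since $13\sigma\le\eps$, it suffices to show that $|\varphi|\le u$.

\textbf{The core.} Here $F(x,y)=F(0,y)+\tO(\ell/K)$ by~\eqref{eq:sizes}. Lemma~\ref{lem:spec} gives
\[
|\varphi|\le\ell f+1\le\ell(F(0,y)+\eps)+1\le u.
\]

\textbf{The differential inequality.} In the right wing,~\eqref{eq:drift} gives $\sigma'\partial_xV=1+\tO(k^{-1/2})$. Together with~\eqref{eq:sizes}, this yields
\begin{align*}
L\sigma&=-1+\tO(k^{-1/8}),\\
L\xi&=\frac1k\sum_i\big[Q_{vv}-(y_i+W_v)Q_v-Q_\sigma\big](\sigma,y_i)+\tO(k^{-1/8}),\\
Lm&=2-2m-\frac2k\sum_iy_iW_v(\sigma,y_i)+\tO(k^{-1/8}).
\end{align*}
By Lemma~\ref{lem:Q}(a), $L\xi\le\tO(k^{-1/8})$. By Lemma~\ref{lem:Q}(c), $Lm\ge-5$ wherever $m\le3$, and this region contains the support of $\chi'(4-m)$. The second-order terms in the chain rule for $F$ are $O(|\nabla\xi|^2+|\nabla m|^2)=\tO(k^{-1})$. Therefore
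\[
LF=\chi'(\xi)\chi(4-m)L\xi-\chi(\xi)\chi'(4-m)Lm+\tO(k^{-1})\le10+\tO(k^{-1/8}).
\]
Since $\lambda<1$ and $0<u\le\frac32\ell$, we conclude that in the right wing
\begin{equation}\label{eq:super}
Lu+\lambda u\le\ell\big(10-13+\tfrac32+\tO(k^{-1/8})\big)\le-\ell.
\end{equation}
By~\eqref{eq:support}, the outer normal derivative of $u$ on $\partial D\cap\{x>0\}$ is that of $13\ell\sigma$, which is nonnegative.

\textbf{Comparison.} Fix a sign, and let $\zeta=(\pm\varphi-u)_+$ on $D_+$ and $\zeta=0$ on the rest of $D$. This function is Lipschitz and vanishes on the core. Integration by parts and~\eqref{eq:super} give
\[
\int\nabla u\cdot\nabla\zeta\,d\mu\ge\int(\lambda u+\ell)\zeta\,d\mu.
\]
Subtracting this from the weak equation for $\pm\varphi$, we get
\[
\int|\nabla\zeta|^2d\mu\le\lambda\int\zeta^2d\mu-\ell\int\zeta\,d\mu.
\]
On the other hand, the odd extension of $\zeta|_{D_+}$ has mean zero, so $\int|\nabla\zeta|^2d\mu\ge\lambda\int\zeta^2d\mu$. Hence $\zeta=0$.
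\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
Tameness and the bound on $\lambda$ are in Lemma~\ref{lem:spec}. Take $\phi=\varphi/\ell$. Part (i) and the first claim of (ii) follow from Proposition~\ref{prop:barrier} and~\eqref{eq:support}.

Let $z\in\partial D$ and $t\le\frac12$. By~\eqref{eq:support}, $F\le|\cdot-z|^2/(4k)$. Lemma~\ref{lem:semigroup}(c), applied to $(D,0)$, gives
\[
|H_t\phi(z)|\le3\eps+\frac{k+1}{4k}\le\frac12.
\]
This completes (ii).

For (iii), let $(X_t,Y_t)$ be a Brownian motion in $\R\times\R^k$ started at $z_0=((1-2\eps)\ell,0)$. Then $Y_{1/2}$ is a standard Gaussian vector. Let $\mathcal E$ be the event that
\[
\sup_{t\le1/2}|X_t-X_0|\le\eps\ell,\qquad\sup_{t\le1/2}|Y_t|<4\sqrt k,\qquad Y_{1/2}\in T.
\]
Apply Doob's inequality to the martingales $X_t-X_0$ and $|Y_t|^2-2kt$, whose variances at time $\frac12$ are $1$ and $2k$. With~\eqref{eq:T}, this gives
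\[
\mathbb P(\mathcal E^c)\le(\eps\ell)^{-2}+\frac{2k}{(15k)^2}+e^{-\sqrt k}\le\eps^2.
\]
On $\mathcal E$ the path avoids $\partial D$ up to time $\frac12$, so it agrees with reflected Brownian motion in $D$. It ends in the set
\[
[(1-3\eps)\ell,(1-\eps)\ell]\times T.
\]
On this set, the law of $(X_{1/2},Y_{1/2})$ has density at most $2e^{a(1-\eps)^2\ell^2/2}$ with respect to $\gamma$. By~\eqref{eq:dominate} and Lemma~\ref{lem:spec},
\[
\E\big[|\varphi(X_{1/2},Y_{1/2})-X_{1/2}|^2\,\mathbf 1_{\mathcal E}\big]\le\frac{C\delta}\eps\,e^{a(1-\eps)^2\ell^2/2}\le\frac{C\ell}\eps\,e^{-a\eps\ell^2/2}\le1.
\]
Since $|\varphi|\le2\ell$ on $D$, it follows that
\[
H_{1/2}\varphi(z_0)\ge(1-3\eps)(1-\eps^2)\ell-1-2\eps^2\ell\ge(1-4\eps)\ell.\qedhere
\]
\end{proof}

\appendix
\section{Standard facts}\label{app}

\begin{lemma}\label{lem:semigroup}
Let $(D,V)$ be a convex pair in $\R^N$ such that $V-\frac a2|z|^2$ is convex, with $a\ge0$. For $t>0$:
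\begin{enumerate}
\item[(a)] $\Lip P_tf\le e^{-at}\Lip f$, and $\Lip P_tf\le(2t)^{-1/2}\|f\|_\infty$.
\item[(b)] $\|P_t\|_{L^1(\mu)\to L^2(\mu)}=\|P_t\|_{L^2(\mu)\to L^\infty}\le\exp((\diam D)^2/4t)$.
\item[(c)] $P_t(|\cdot-z|^2)(z)\le2t(N+\diam D\cdot\Lip V)$ for all $z\in D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $(D,|\cdot|,\mu)$ is an $\mathrm{RCD}(a,\infty)$ space with heat flow $P_t$, so no smoothness of $D$ or $V$ is needed. Part (a) consists of the Bakry--\'Emery gradient estimates, proved in this generality in~\cite[Section 6]{AGS}. Wang's Harnack inequality~\cite{Wang,Li} states that
\[
(P_tf)^2(z)\le P_t(f^2)(z')\,e^{|z-z'|^2/2t}.
\]
Integrating in $z'$ gives (b); the equality there is duality. For (c), the function $u=|\cdot-z|^2$ satisfies $Lu\le2(N+\diam D\cdot\Lip V)$. Its outer normal derivative is nonnegative by convexity of $D$. So $\partial_tP_tu$ is at most the same constant.
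\end{proof}

\begin{lemma}\label{lem:caff}
Let $(D,V)$ be a convex pair in $\R\times\R^k$, and let $0<a\le a'\le2a$. If $V-\frac a2x^2-\frac{a'}2|y|^2$ is convex, then $\lambda_1\ge a$ and $\lambda_2\ge a'$.
\end{lemma}

\begin{proof}
Caffarelli's contraction theorem~\cite{Caf,KM} says that a probability measure with a log-concave density with respect to a nondegenerate Gaussian is the image of that Gaussian under a $1$-Lipschitz map. By the min--max principle, its eigenvalues are then at least those of the Gaussian, as observed by Milman~\cite{Mil}. Here the first two positive eigenvalues of the Gaussian are $a$ and $\min(2a,a')=a'$.
\end{proof}

\begin{lemma}\label{lem:ball}
For $d\ge2$ we have $d-1\le\lambda_{\B^d}\le d+2$. Moreover, $\eta_d(r)=e^{(1-r^2)/2}+O(1/d)$ as $d\to\infty$, uniformly in $r\in[0,1]$.
\end{lemma}

\begin{proof}
The upper bound comes from testing with a linear function. For functions with zero spherical averages, the lower bound is the Poincar\'e inequality on spheres. For radial functions it is the Bakry--\'Emery criterion, since $-(d-1)\log r$ has second derivative at least $d-1$ on $(0,1]$.

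The function $\eta_d$ is a constant multiple of
\[
\sum_{i\ge0}\frac{(-r^2/2)^i}{i!}\prod_{j=0}^{i-1}\frac{\lambda_{\B^d}}{d+2j}.
\]
The product is $1+O(i^2/d)$, so the sum is $e^{-r^2/2}+O(1/d)$.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $\Omega$ be a convex body with a spectral gap, invariant under coordinate reflections. There are smooth convex bodies $\Omega^j\subset\Omega$, with the same two properties, that converge to $\Omega$ in the Hausdorff distance. Suitably normalized, their first eigenfunctions satisfy $\sup_{\Omega^j}|\phi_{\Omega^j}-\phi_\Omega|\to0$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_\Omega$ be the norm with unit ball $\Omega$, and let $\rho_j$ be radial mollifiers whose supports shrink to the origin. Take
\[
\Omega^j=\{z:\ (\rho_j*\|\cdot\|_\Omega)(z)+|z|^2/j\le1\}.
\]
Jensen's inequality gives $\Omega^j\subset\Omega$. Testing with $\phi_\Omega$ minus its mean shows that $\limsup\lambda_{\Omega^j}\le\lambda_\Omega$.

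Normalize all eigenfunctions in $L^2$. By Lemma~\ref{lem:semigroup}, first eigenfunctions of the $\Omega^j$ are uniformly bounded and uniformly Lipschitz. Extend them to $\Omega$ keeping these bounds. Any uniform subsequential limit has mean zero, norm one and energy at most $\lambda_\Omega$, so it equals $\pm\phi_\Omega$. Two orthogonal sequences cannot both have such limits, so $\lambda_{\Omega^j}$ is simple for large $j$.
\end{proof}

\end{document}
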